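\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,algorithm,algorithmic,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\A{\bm A}\def\B{\bm B}\def\C{\bm C}\def\D{\bm D}\def\E{\bm E}\def\G{\bm G}\def\P{\bm P}
\def\a{\bm a}\def\c{\bm c}\def\f{\bm f}\def\g{\bm g}\def\h{\bm h}\def\p{\bm p}\def\q{\bm q}
\def\u{\bm u}\def\v{\bm v}\def\w{\bm w}\def\x{\bm x}\def\y{\bm y}\def\z{\bm z}
\def\RR{\mathbb R}\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}\def\PP{\mathbb P}\def\EE{\mathbb E}
\def\calS{\mathcal S}\def\calU{\mathcal U}\def\calV{\mathcal V}
\def\eps{\varepsilon}\def\sig{\bm\sigma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\fl}{fl}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\Descent}{\textsf{Descent}}
\newcommand{\Sync}{\textsf{Sync}}

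\title{Sparse Phase Retrieval in Polynomial Time from\\ $O(s\log(en/s))$ Floating-Point Gaussian Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sparse phase retrieval asks for an $s$-sparse vector in $\RR^n$, given the magnitudes of $m$ linear measurements. For Gaussian measurements and general signals, the known polynomial-time methods need about $\min\{s^2,n\}$ measurements, and this is widely believed to be a computational barrier. We prove that the noiseless problem has no such barrier once the Gaussian matrix is stored in floating point. If its entries are rounded to $b$ significant bits, for any $b\ge1$, then with high probability $m=O(s\log(en/s))$ measurements allow a polynomial-time algorithm to recover all $s$-sparse real signals. The reason is that a floating-point Gaussian variable has a Cauchy-like tail in the $2$-adic absolute value, so that the dense matrix can be decoded like a sparse one. For random sign matrices and fixed-point Gaussian matrices, we show that $s+O(\log n)$ measurements suffice for almost every signal. The algorithms need polynomially many correct bits of each measurement. The case of an unrounded Gaussian matrix remains open.
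\end{abstract}

\section{Introduction}

The real sparse phase retrieval problem is to determine $\x\in\RR^n$, up to a global sign, from
\begin{equation}\label{eq:problem}
y_i=|\inp{\a_i}{\x}|,\quad i=1,\ldots,m,\qquad \|\x\|_{\ell_0}\le s.
\end{equation}
It models instruments that record intensities and lose phases. We write $\A$ for the matrix with rows $\a_i^T$, so that $\y=|\A\x|$.

For generic $\A$, the solution is unique as soon as $m\ge2s$ \cite{WX}. If the signs of $\inp{\a_i}{\x}$ were known, compressed sensing would find it efficiently from $O(s\log(en/s))$ Gaussian measurements. Without the signs, efficient methods have needed a number of Gaussian measurements that is quadratic in $s$. Whether this loss can be avoided has been a central question on \eqref{eq:problem} since the work of Li and Voroninski \cite{LV}.

\subsection{Related work and contributions}

\paragraph{Related work.}
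Semidefinite programming \cite{LV} and two-stage non-convex methods \cite{CLM,JH} succeed with $O(s^2\log n)$ Gaussian measurements. Local refinement needs only $O(s\log n)$ of them \cite{Sol,HTP}, so the difficulty lies in the initialization. Building on \cite{WR}, Cai, Li and You \cite{CLY} gave an initialization by the truncated power method. Up to a lower-order term it uses $O(\bar s\,s\log n)$ measurements, where $\bar s=\|\x\|_{\ell_2}^2/\|\x\|_{\ell_\infty}^2$. They considered it unlikely that the factor $\bar s$ could be removed. Xu, Zhang and Wang \cite{XZW} enlarged the class of signals for which $O(s\log n)$ measurements are enough. For flat signals all of these bounds remain of order $s^2\log n$.

There is evidence that the quadratic rate is necessary. It comes from average-case reductions for noisy measurements \cite{BB,LBP}, and from low-degree lower bounds that also cover the noiseless case \cite{AV}. Near-linear rates are known for matrices designed for the purpose, such as product constructions \cite{BR,IVW} and sparse-graph codes \cite{PYLR}.

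Lattice reduction gives other algorithms for noiseless data. It solves real phase retrieval from $n+1$ Gaussian measurements \cite{AHSS,SZB}, without using sparsity. It also recovers a signal whose entries lie in a known discrete set from a single measurement, provided the sensing vector is sufficiently precise \cite{GKZ}. Neither result applies to general real sparse signals when $m\ll n$.

\paragraph{Our contributions.}
We take $\A$ to be an i.i.d.\ Gaussian matrix whose entries are rounded to floating point with $b$ significant bits. Double precision is $b=53$, but $b$ may be as small as $1$ or grow polynomially with $n$. Theorem~\ref{thm:main} shows that $O(s\log(en/s))$ measurements then suffice in polynomial time. This is the rate of compressed sensing. One draw of $\A$ works for all $s$-sparse real signals, with no assumption on their profile or their values. Thus, for these matrices, the factor $\bar s$ can be removed.

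Theorem~\ref{thm:generic} treats other number formats, including random $\pm1$ matrices and fixed-point Gaussian matrices. There $s+O(\log n)$ measurements suffice for almost every signal. Table~\ref{tab} compares these results with earlier ones.

Both theorems use the low-order digits of the data. They do not settle the problem for a Gaussian matrix with infinitely precise entries, and they do not tolerate noise of constant size. Section~\ref{sec:discussion} makes these limits precise.

\begin{table}[t]
\centering\small
\caption{Polynomial-time methods for noiseless measurements with dense i.i.d.\ matrices, when $s=n^{\Omega(1)}$. Here $\bar s_p$ is $\|\x\|_{\ell_2}^2$ divided by the energy of the $p$ largest entries of $\x$.}\label{tab}
\begin{tabular}{llll}
\toprule
Method & Matrix & Measurements & Signals\\
\midrule
Spectral \cite{CLM,JH} & Gaussian & $O(s^2\log n)$ & any fixed\\
Truncated power \cite{CLY} & Gaussian & $O(\bar s\,s\log n)$ & any fixed\\
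Spectral pursuit \cite{XZW} & Gaussian & $O(\min_p\max\{p^2\bar s_p^2,s\bar s_p\}\log n)$ & any fixed\\
Lattice \cite{AHSS,SZB} & Gaussian & $n+1$ & any fixed\\
Theorem~\ref{thm:main} & floating-point & $O(s\log(en/s))$ & all at once\\
Theorem~\ref{thm:generic} & $\pm1$, fixed-point & $s+O(\log n)$ & almost every\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Notations and outline}
The entries of $\A$ are $a_{ij}$, and $\A_\calS$ consists of the columns indexed by $\calS$. The entrywise product is $\odot$, the orthogonal projector onto a subspace $\calV$ is $\P_\calV$, and $\dist(\x,\w)=\min_\pm\|\x\pm\w\|_{\ell_2}$. The letters $c,C$ denote positive universal constants that may change between occurrences. Running times count bit operations.

A nonzero rational number can be written as $t=2^kp/q$ with $p,q$ odd. Its $2$-adic absolute value is $|t|_*=2^{-k}$, and $|0|_*=0$. This absolute value is multiplicative, and
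\begin{equation}\label{eq:ultra}
|t+t'|_*\le\max\{|t|_*,|t'|_*\},\quad\text{with equality if }|t|_*\ne|t'|_*.
\end{equation}
For rational vectors we put $\|\h\|_*=\sum_j|h_j|_*$ and $\dist_*(\v,\w)=\min_\pm\|\v\pm\w\|_*$.

All our sensing matrices have dyadic entries. We let $2^L$ be the least common denominator of the entries of $\A$, and set $M=\max\{2,2^L,2^L\max_{i,j}|a_{ij}|\}$.

Section~\ref{sec:alg} describes the algorithms, Section~\ref{sec:theory} states their guarantees, and Section~\ref{sec:proofs} contains the proofs.

\section{Algorithms}\label{sec:alg}
The main algorithm has two stages. The first turns approximate magnitudes of a real signal into exact magnitudes of a nearby sparse rational signal. The second recovers that rational signal by $2$-adic approximation. We begin with the property of $\A$ on which the second stage rests.

\subsection{Floating-point Gaussian matrices}
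For $2^e\le|g|<2^{e+1}$ with $e\in\ZZ$, let $\fl_b(g)$ be the multiple of $2^{e+1-b}$ nearest to $g$. Let $\G$ have i.i.d.\ $N(0,1)$ entries, and let $\A=\fl_b(\G)$ entrywise. The measurements in \eqref{eq:problem} are taken with $\A$. With probability $1-O(1/(mn))$ all $|g_{ij}|$ lie between $(mn)^{-2}$ and $mn$, and then $\log M=O(b+\log(mn))$.

Floating point stores small numbers on a fine grid. An entry of size $1/t$, which occurs with probability about $1/t$, typically has a denominator of about $2^bt$. Hence $|a_{ij}|_*$ has a Cauchy-like tail.

Fix a level $\tau>0$ and a vector $\h\in\QQ^n$. We call $j$ a \emph{hit} of $\h$ in row $i$ if $|a_{ij}h_j|_*>2^b\tau$, and we denote the number of hits by $N_i(\h)$. By \eqref{eq:ultra}, the indices that are not hits change $\inp{\a_i}{\h}$ by at most $2^b\tau$ in total, however many of them there are. When $\tau$ is large compared with $\|\h\|_*$, most rows have at most one hit. At this resolution $\A$ behaves like a sparse matrix.

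\subsection{Rationalization of the measurements}
The $2$-adic absolute value has no meaning for approximate real data, so we first make the data exact. We are given rational $\tilde\y$ and $\eta>0$ with $\|\tilde\y-\y\|_{\ell_\infty}\le\eta$. Let $\calS=\supp(\x)$ and write $\y=\D\A\x$, where $\D$ is a diagonal sign matrix. Then $\y$ lies in the unknown subspace
\[
\calU=\operatorname{range}(\D\A_\calS),
\]
which is cut out by integer equations of bounded size. Algorithm~\ref{alg:rat} uses LLL reduction \cite{LLL} to find small integer equations that $\tilde\y$ nearly satisfies, and then enforces them. It is a real-valued form of the orthogonal lattice step that Nguyen and Stern \cite{NS} introduced for the hidden subset sum problem; see also \cite{NW}.

\begin{algorithm}[H]
\caption{Rationalization}\label{alg:rat}
\begin{algorithmic}[1]
\STATE \textbf{Input} $\A$, $\tilde\y$, $\eta$, $s$.
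\STATE Let $\z\in\ZZ^m$ be nearest to $\tilde\y/\eta$, and let $R_0=3(s+1)(sM)^s$.
\STATE Compute an LLL-reduced basis $\f_i=(\c_i,\inp{\c_i}{\z})$, $1\le i\le m$, of the lattice $\{(\c,\inp{\c}{\z}):\c\in\ZZ^m\}$, with Gram--Schmidt vectors $\f_i^\perp$.
\STATE Let $r$ be the largest index with $\|\f_r^\perp\|_{\ell_2}\le R_0$, or $0$ if there is none.
\STATE \textbf{Output} $\calV=\{\c_1,\ldots,\c_r\}^\perp$ and $\u=\eta\P_\calV\z$.
\end{algorithmic}
\end{algorithm}

\subsection{\texorpdfstring{$2$}{2}-adic phase retrieval}
Suppose now that $u_i=\pm\inp{\a_i}{\v}$ exactly, where $\v\in\QQ^n$ is $s$-sparse. We say that $\w\in\QQ^n$ \emph{explains} row $i$ at level $\tau$ if
\[
\min_\pm|u_i\pm\inp{\a_i}{\w}|_*\le2^b\tau.
\]
Let $F_\tau(\w)$ be the fraction of rows that $\w$ does not explain. We fix a sufficiently small universal rational constant $\theta>0$, and put $\eps=\theta^4$ and $J=\lceil\eps^{-2}\rceil$.

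\subsubsection{Coordinate descent.}
The routine $\Descent(\w,\tau)$ performs $Js$ steps. Each step replaces $\w$ by a minimizer of $F_\tau$ among the vectors that differ from $\w$ in at most one coordinate. This follows the decoding of expander codes \cite{SS} and its use in compressed sensing \cite{BI}.

A step can be computed exactly. As a function of $w_j$, row $i$ is explained on two $2$-adic balls, with centers
\begin{equation}\label{eq:centers}
\Big(\pm u_i-\sum_{l\ne j}a_{il}w_l\Big)\Big/a_{ij}.
\end{equation}
Two such balls are nested or disjoint. Therefore one of these $2m$ centers is an optimal value of $w_j$.

\subsubsection{Initial guess.}
Descent from $\bm0$ finds the $2$-adically large entries of $\v$, each up to its own sign. As in \cite{PYLR}, rows that involve two entries are then used to link the signs.

Consider the vectors $\sig\odot\w$ with $\sig\in\{\pm1\}^n$. If $\w$ has at most one hit in a row, then whether $\sig\odot\w$ explains that row does not depend on $\sig$. If $\w$ has exactly two hits $j,j'$, it depends only on $\sigma_j\sigma_{j'}$. Let $\mathcal I$ be the set of rows with exactly two hits for which this product matters. Each $i\in\mathcal I$ is explained exactly when $\sigma_j\sigma_{j'}=\chi_i$, for a computable sign $\chi_i$.

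The routine $\Sync(\w,\tau)$ applies the Goemans--Williamson method \cite{GW} to these constraints. It minimizes $\sum_{i\in\mathcal I}(1-\chi_i\inp{\bm\zeta_j}{\bm\zeta_{j'}})/2$ over unit vectors $\bm\zeta_j$, to additive error $\theta^3m$. It then rounds with $m$ independent random hyperplanes, keeps the $\sig$ that violates the fewest constraints, and returns $\sig\odot\w$.

\subsubsection{Full algorithm.}
After the initialization we halve $\tau$ repeatedly and gain one binary digit per round, in the spirit of $p$-adic lifting \cite{Dix}. Let $T_s^*$ keep the $s$ entries that are largest in $|\cdot|_*$. Since $T_s^*(\w)$ is a best $s$-sparse approximation of $\w$ in $\|\cdot\|_*$,
\begin{equation}\label{eq:trunc}
\dist_*(\v,T_s^*(\w))\le2\dist_*(\v,\w).
\end{equation}
Let $M_1$ be the largest absolute entry of $(\A,\u)$ after multiplication by a common denominator, and set
\[
Z=(sM_1)^s,\qquad \tau_{\min}=\min\Big\{\frac1Z,\ \frac{\min_{i:u_i\ne0}|2u_i|_*}{\max_{i,j}|a_{ij}|_*}\Big\}.
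\]

\begin{algorithm}[H]
\caption{$2$-adic Phase Retrieval}\label{alg:adic}
\begin{algorithmic}[1]
\STATE \textbf{Input} $\A$, $\u$, $s$, $b$. If $\u=\bm0$, output $\bm0$ and stop.
\FOR{each power of two $\mu\in[1/Z,2sZ]$}
\STATE $\w\leftarrow\Descent(\bm0,\mu/\theta^2)$.\label{l:first}
\STATE $\w\leftarrow T_s^*(\Sync(\w,\mu/\theta))$, and $\tau\leftarrow\mu/8$.\label{l:sync}
\STATE While $\tau\ge\tau_{\min}$, set $\w\leftarrow T_s^*(\Descent(\w,\tau))$ and $\tau\leftarrow\tau/2$.\label{l:lift}
\STATE For each $i$, let $u_i'\in\{\pm u_i\}$ be $2$-adically closest to $\inp{\a_i}{\w}$.
\STATE If $\A\hat\v=\u'$ has a solution supported in $\supp(\w)$, \textbf{output} $\hat\v$ and stop.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\subsection{Sign and fixed-point matrices}
These matrices are not $2$-adically heavy-tailed, and we use a different idea. For almost every signal, Algorithm~\ref{alg:rat} finds $\calU$ itself. Modulo $2$ the unknown signs disappear, so the support can be read off by a syndrome test, as in the decoding of interleaved codes \cite{MK}. Write $\A=\alpha\bm1\bm1^T+\gamma\B$, where $\alpha$ and $\gamma\ne0$ are integers and $\B$ is an integer matrix.

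\begin{algorithm}[H]
\caption{Recovery by Parities}\label{alg:par}
\begin{algorithmic}[1]
\STATE Run Algorithm~\ref{alg:rat}, and let $\C$ have rows $\c_1^T,\ldots,\c_r^T$.
\STATE Let $\hat\calS$ index the columns of $\C\B$ that agree modulo $2$ with some other column.
\STATE Find a diagonal sign matrix $\E$ with $\E\P_\calV\E=\P_{\operatorname{range}(\A_{\hat\calS})}$.
\STATE \textbf{Output} $\hat\x$, supported in $\hat\calS$, with $\hat\x_{\hat\calS}=\A_{\hat\calS}^\dagger\E\tilde\y$.
\end{algorithmic}
\end{algorithm}

Each nonzero entry of $\P_\calV$ prescribes a product $E_{ii}E_{i'i'}$, so a graph search finds $\E$ whenever it exists.

\section{Theoretical Results}\label{sec:theory}

\subsection{Theoretical guarantee and sample complexity}

\begin{theorem}[Floating-point Gaussian matrices]\label{thm:main}
There are universal constants $c,C>0$ with the following property. Let $b\ge1$, $1\le s\le n$ and $m\ge Cs\log(en/s)$. With probability at least $1-e^{-cm}$, the matrix $\A=\fl_b(\G)$ satisfies both statements below.
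\begin{enumerate}
\item[(a)] For every $s$-sparse $\v\in\QQ^n$ and every $\u$ with $|\u|=|\A\v|$, Algorithm~\ref{alg:adic} outputs $\pm\v$.
\item[(b)] For every $s$-sparse $\x\in\RR^n$ and all rational $\tilde\y$ and $\eta>0$ with $\|\tilde\y-|\A\x|\|_{\ell_\infty}\le\eta$, Algorithm~\ref{alg:rat} followed by Algorithm~\ref{alg:adic} outputs $\hat\x$ with
\[
\supp(\hat\x)\subseteq\supp(\x),\qquad\dist(\x,\hat\x)\le(mM)^{Cm^2}\eta.
\]
\end{enumerate}
The running time is polynomial in the bit length of the input. On each input, the conclusion holds with probability at least $1-2^{-m}$ over the random hyperplanes in $\Sync$.
\end{theorem}

Thus $k+O(m^2\log(mM))$ bits after the binary point of each noiseless measurement give $\x$ to accuracy $2^{-k}$. Once the error is below every nonzero $|x_j|$ and every nonzero $y_i/\|\a_i\|_{\ell_2}$, the support and the signs are correct. One linear solve with the exact $\y$ then returns $\pm\x$.

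For integer signals the first stage is not needed, and far fewer bits suffice.

\begin{corollary}\label{cor}
Let $\delta\in(0,1)$. In the setting of Theorem~\ref{thm:main}, with probability at least $1-e^{-cm}-\delta$ over $\A$, every $s$-sparse $\x\in\ZZ^n$ is recovered exactly, up to sign, in polynomial time from any $\tilde\y$ with $\|\tilde\y-|\A\x|\|_{\ell_\infty}\le2^{-b-1}\delta/(mn)$.
\end{corollary}
\begin{proof}
With probability at least $1-\delta$, all $|g_{ij}|\ge\delta/(mn)$, and then $2^{-L}>2^{-b}\delta/(mn)$. Since $|\A\x|\in2^{-L}\ZZ^m$, rounding $\tilde\y$ to this grid removes the noise. Now apply Theorem~\ref{thm:main}(a).
\end{proof}

For the second theorem, put $R=2^mR_0$ and $H=3mMR$.

\begin{theorem}[Sign and fixed-point matrices]\label{thm:generic}
Let $\A=\alpha\bm1\bm1^T+\gamma\B$, where the entries of $\B$ are independent integers that take each parity with probability at most $\rho<1$. Fix $\calS$ with $|\calS|=s\ge3$, and let $\delta\in(0,1)$. There is a constant $C_\rho$ such that, if $m\ge s+C_\rho\log(n/\delta)$, the following holds with probability at least $1-\delta$. For every $\x$ with support $\calS$ and every rational $\eta>0$ such that
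\begin{equation}\label{eq:dioph}
|\inp{\w}{\x_\calS}|>H\eta\quad\text{for all }\w\in\ZZ^s\text{ with }0<\|\w\|_{\ell_\infty}\le H,
\end{equation}
and for every rational $\tilde\y$ with $\|\tilde\y-|\A\x|\|_{\ell_\infty}\le\eta$, Algorithm~\ref{alg:par} runs in polynomial time and outputs $\hat\x$ with $\dist(\x,\hat\x)\le H\eta$.
\end{theorem}

Almost every $\x_\calS$ satisfies \eqref{eq:dioph} for all small $\eta$. Suppose that its entries are independent of each other and of $\A$, with densities at most $\phi$. By a union bound, \eqref{eq:dioph} then fails with probability at most $2\phi H(3H)^s\eta$, so polynomially many bits suffice. Random signs correspond to $\alpha=-1$, $\gamma=2$ and $\rho=1/2$. A Gaussian matrix rounded to multiples of any $\Delta\le1$ corresponds, after division by $\Delta$, to $\alpha=0$, $\gamma=1$ and $\rho=0.7$.

\subsection{Discussion on sample complexity}\label{sec:discussion}
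For flat signals, Theorem~\ref{thm:main} lowers the bounds of \cite{CLY,XZW} by a factor of order $s$. Its constants do not depend on $b$. The rate therefore persists for matrices that are exponentially close to Gaussian.

The theorem does not contradict \cite{AV,BB,LBP}. Those results concern the unrounded matrix, together with either noise or a restricted class of algorithms. For signals with entries in $\{0,\pm1\}$, Corollary~\ref{cor} tolerates noise of size $2^{-b}/\mathrm{poly}(m,n)$, which is inverse-polynomial when $b=O(\log n)$. For the same signals, $\|(\A-\G)\x\|_{\ell_\infty}\le2^{-b}s\max|g_{ij}|$. An algorithm that tolerated a polynomial factor more noise would therefore also solve the problem with measurements $|\G\x|$. We make no claim about that problem. What Theorem~\ref{thm:main} shows is that any hardness it has does not survive rounding the matrix to floating point before measuring.

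\section{Proofs}\label{sec:proofs}
Section~\ref{sec:lemmas} collects the lemmas, and Sections~\ref{sec:p1} and~\ref{sec:p2} prove the two theorems. When the level $\tau$ is clear, we write
\[
\beta(\h)=\frac{\|\h\|_*}{\tau},\qquad
\Phi(\g,\h)=\frac1m\#\big\{i:|\inp{\a_i}{\g}|_*>2^b\tau\text{ and }|\inp{\a_i}{\h}|_*>2^b\tau\big\}.
\]
If $|\u|=|\A\v|$, then
\begin{equation}\label{eq:FPhi}
F_\tau(\w)=\Phi(\v+\w,\v-\w),\qquad\max_\pm\beta(\v\pm\w)\ge\tfrac12\beta(2\v)=\tfrac14\beta(\v).
\end{equation}
We put $\kappa=2^{-13}$ and $F_0=\kappa^2/64$.

\subsection{Technical Lemmas}\label{sec:lemmas}

\begin{lemma}[$2$-adic tail]\label{lem:tail}
Let $g\sim N(0,1)$ and $\psi(t)=\PP(|\fl_b(g)|_*>2^bt)$. Then $\psi(t)\le1/t$ for $t>0$, and $\psi(t)\ge1/(12t)$ for $t\ge1$.
\end{lemma}
\begin{proof}
If $2^e\le|g|<2^{e+1}$, then $|\fl_b(g)|_*\le2^{b-1-e}<2^b/|g|$. Hence $\psi(t)\le\PP(|g|<1/t)\le1/t$.

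For $t\ge1$, choose $e$ with $2^{-2-e}\le t<2^{-1-e}$. Then $e\le-2$ and $2^e\ge1/(4t)$. The set $\{2^e\le|g|<2^{e+1}\}$ has length $2^{e+1}$, and half of it rounds to odd multiples of $2^{e+1-b}$. On that half, $|\fl_b(g)|_*=2^{b-1-e}>2^bt$. The Gaussian density exceeds $1/3$ on $[-1/2,1/2]$, so $\psi(t)\ge2^e/3\ge1/(12t)$.
\end{proof}

We call $\A$ \emph{$(k,\eps)$-regular} if the following hold for every $\tau>0$ and all $\g,\h\in\QQ^n$ with $|\supp(\g)\cup\supp(\h)|\le k$:
\begin{align}
\tfrac1m\#\{i:N_i(\h)\ge l\}&\le\beta(\h)^l+\eps&&\text{for }l=1,2,3,\label{R1}\\
\tfrac1m\textstyle\sum_{i:N_i(\h)\ge2}N_i(\h)&\le\beta(\h)^2+\eps&&\text{if }\beta(\h)\le1,\label{R2}\\
\Phi(\g,\h)&\ge\kappa\min\{1,\beta(\g)\}\min\{1,\beta(\h)\}-\eps,\label{R3}\\
\Phi(\g,\h)&\ge\kappa\tau^{-1}\textstyle\sum_j\min\{|g_j|_*,|h_j|_*\}-\eps&&\text{if }\beta(\g),\beta(\h)\le\tfrac14.\label{R4}
\end{align}
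A row in which $\v+\w$ or $\v-\w$ has no hit is explained by $\w$. So, when $\v$ and $\w$ together have at most $k$ nonzero coordinates, \eqref{R1} gives
\begin{equation}\label{eq:upper}
F_\tau(\w)\le\dist_*(\v,\w)/\tau+\eps.
\end{equation}

\begin{lemma}[Regularity]\label{lem:reg}
Let $k\le n$ and $\eps\in(0,1)$. If $m\ge C\eps^{-2}k\log(en/(\eps k))$, then $\fl_b(\G)$ is $(k,\eps)$-regular with probability at least $1-e^{-c\eps^2m}$.
\end{lemma}
\begin{proof}
After enlarging the probability space, there are i.i.d.\ uniform variables $\xi_{ij}$ on $(0,1)$ such that $|a_{ij}|_*>2^bt$ if and only if $\xi_{ij}<\psi(t)$. For a nonnegative vector $\p$, put $n_i(\p)=\#\{j:\xi_{ij}<p_j\}$. Then $N_i(\h)=n_i(\p)$ with $p_j=\psi(\tau/|h_j|_*)$, where $p_j=0$ if $h_j=0$.

\emph{Uniform concentration.} Consider the following six functions of $(N,N')=(n_i(\p),n_i(\q))$:
\[
\bm1_{\{N\ge l\}}\ (l=1,2,3),\qquad N\bm1_{\{N\ge2\}},\qquad\bm1_{\{N,N'\ge1\}},\qquad\bm1_{\{N,N'\ge1,\ N+N'\ge3\}}.
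\]
Each is nondecreasing and $2$-Lipschitz in each argument. We claim that, with the stated probability, their averages over $i$ are within $\eps/2$ of their expectations for all $\p,\q$ that are supported in a common $k$-set and have $\ell_1$ norm at most $1$.

On that $k$-set, round the entries of $\p$ and $\q$ down and up to multiples of $\eps/(16k)$. Each function is bracketed by its values at the two rounded pairs, whose expectations differ by at most $\eps/4$. There are at most $\binom nk(49/\eps)^{2k}$ rounded pairs. For a rounded $\p$ we have $\|\p\|_{\ell_1}\le2$, so $\EE e^{n_i(\p)}\le e^{2(e-1)}$. By Bernstein's inequality for sub-exponential variables, each average at a rounded pair deviates by more than $\eps/4$ with probability at most $2e^{-c\eps^2m}$. A union bound proves the claim. The difference of the last two functions is $\bm1_{\{N=N'=1\}}$, so its average is within $\eps$ of its expectation.

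\emph{Upper bounds.} By Lemma~\ref{lem:tail}, the vector $\p$ associated with $\h$ has $\|\p\|_{\ell_1}\le\beta(\h)$. Hence $\PP(N\ge l)\le\beta(\h)^l$ and $\EE N\bm1_{\{N\ge2\}}\le\EE N(N-1)\le\beta(\h)^2$. This gives \eqref{R2}, and also \eqref{R1}, which is trivial when $\beta(\h)>1$.

\emph{Lower bounds.} Raise the levels to $\tau_g=\max\{\tau,4\|\g\|_*\}$ and $\tau_h=\max\{\tau,4\|\h\|_*\}$. Put $p_j=\psi(\tau_g/|g_j|_*)$ and $q_j=\psi(\tau_h/|h_j|_*)$, and let
\[
p=\sum_jp_j,\qquad q=\sum_jq_j,\qquad o=\sum_j\min\{p_j,q_j\}.
\]
Lemma~\ref{lem:tail} gives $\min\{1,\beta(\g)\}/48\le p\le1/4$, and likewise for $q$. By \eqref{eq:ultra}, a row with $n_i(\p)=n_i(\q)=1$ is counted in $\Phi(\g,\h)$. In such a row, either one index is a hit for both vectors, or one index is a hit for $\g$ only and another for $\h$ only. The remaining indices have no hit with probability at least $1-p-q\ge1/2$. Therefore
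\[
\PP\big(n_i(\p)=n_i(\q)=1\big)\ge\tfrac12\big[o+(p-o)(q-o)\big]\ge\frac{pq}2+\frac o4.
\]
The term $pq/2$ gives \eqref{R3}. If $\beta(\g),\beta(\h)\le1/4$, then $\tau_g=\tau_h=\tau$ and $o\ge\sum_j\min\{|g_j|_*,|h_j|_*\}/(12\tau)$, which gives \eqref{R4}.
\end{proof}

\begin{lemma}[Descent]\label{lem:descent}
Let $\A$ be $((J+2)s,\eps)$-regular, let $|\u|=|\A\v|$ with $\v\in\QQ^n$ $s$-sparse, and fix $\tau$. Assume that every $(J+1)s$-sparse $\w$ with $F_\tau(\w)\le F_0$ has a \emph{target} $\v'\in\QQ^n$, supported in $\supp(\v)$, such that
\begin{equation}\label{eq:target}
F_\tau(\v')\le2\eps,\qquad\kappa\beta(\v'-\w)\le F_\tau(\w)+\eps.
\end{equation}
If $\w_0$ is $s$-sparse and $F_\tau(\w_0)\le F_0$, then $\w=\Descent(\w_0,\tau)$ and its target satisfy $\|\v'-\w\|_*\le17\eps\tau/\kappa$.
\end{lemma}
\begin{proof}
The loss never increases, and all iterates are $(J+1)s$-sparse. So every iterate has a target, and by \eqref{eq:target} it suffices to show that the final loss is at most $16\eps$.

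Let $\w$ be the iterate after $t$ steps, and suppose that $F:=F_\tau(\w)>16\eps$. Put $\h=\v'-\w$. Then $\beta(\h)\le2F/\kappa\le1$. By \eqref{R2} and $F\le F_0$,
\[
X:=\frac1m\sum_{i:N_i(\h)\ge2}N_i(\h)\le\frac{4F^2}{\kappa^2}+\eps\le\frac F{16}+\eps.
\]
Consider the moves $\w\mapsto\w+h_j\bm e_j$ for $j\in\supp(\h)$. We sum, over these moves, the decrease in the number of unexplained rows. Move $j$ can affect row $i$ only if $j$ is a hit of $\h$ in that row. Let $d_i\in\{0,\pm1\}$ be the decrease in row $i$ caused by replacing $\w$ with $\v'$. A row with at most one hit contributes exactly $d_i$ to the sum. Any other row contributes at least $-N_i(\h)\ge d_i-2N_i(\h)$. Hence
\[
\sum_{j\in\supp(\h)}\big[F-F_\tau(\w+h_j\bm e_j)\big]\ge F-F_\tau(\v')-2X\ge\tfrac78F-4\eps\ge\tfrac12F.
\]
Since $|\supp(\h)|\le2s+t$, the next step multiplies the loss by at most $1-\frac1{2(2s+t)}$. If the loss stayed above $16\eps$ throughout, its final value would be at most
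\[
\exp\Big(-\frac12\sum_{t=0}^{Js-1}\frac1{2s+t}\Big)\le\sqrt{\frac2{J+2}}\le\sqrt2\,\eps,
\]
a contradiction.
\end{proof}

The last lemma holds for every dyadic matrix $\A$. If $|\calS|\le s$ and $\A_\calS$ has full column rank, then $2^L\A_\calS$ has a square submatrix of order $|\calS|$ with determinant at least $1$ in absolute value and norm at most $sM$. Consequently
\begin{equation}\label{eq:pinv}
\|\A_\calS^\dagger\|\le(sM)^s.
\end{equation}

\begin{lemma}[Rationalization]\label{lem:rat}
Let $\x\in\RR^n$ be $s$-sparse, $\y=|\A\x|$ and $\|\tilde\y-\y\|_{\ell_\infty}\le\eta$. Algorithm~\ref{alg:rat} runs in polynomial time, and its output satisfies $\calV\subseteq\calU$ and $\|\u-\y\|_{\ell_2}\le2R^m\eta$. If $\A$ is an integer matrix and \eqref{eq:dioph} holds, then $\calV=\calU$.
\end{lemma}
\begin{proof}
By \cite[Propositions 1.6 and 1.26]{LLL}, a reduced basis is computed in polynomial time and satisfies $\|\f_j\|_{\ell_2}\le2^{(i-1)/2}\|\f_i^\perp\|_{\ell_2}$ for $j\le i$. Thus $\|\f_j\|_{\ell_2}\le R$ for $j\le r$. Also $\|\z-\y/\eta\|_{\ell_\infty}\le3/2$.

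By Cramer's rule applied to $2^L\D\A_\calS$, the space $\calU^\perp$ is spanned by integer vectors $\c$ with $\|\c\|_{\ell_1}\le(s+1)(sM)^s$. For such a vector $\inp{\c}{\y}=0$, so the lattice vector $(\c,\inp{\c}{\z})$ has norm at most $3\|\c\|_{\ell_1}\le R_0$. A lattice vector whose last nonzero coefficient is that of $\f_i$ has norm at least $\|\f_i^\perp\|_{\ell_2}$. Hence $\c\in\operatorname{span}(\c_1,\ldots,\c_r)$, which proves $\calV\subseteq\calU$.

Let $\C$ have rows $\c_1^T,\ldots,\c_r^T$. The Gram matrix of $\f_1,\ldots,\f_r$ is $\C\C^T+\C\z\z^T\C^T$. By Hadamard's inequality,
\[
\det(\C\C^T)\big(1+\|\z-\P_\calV\z\|_{\ell_2}^2\big)=\det(\C\C^T+\C\z\z^T\C^T)\le R^{2m}.
\]
Since $\det(\C\C^T)$ is a positive integer, $\|\z-\P_\calV\z\|_{\ell_2}\le R^m$. So $\|\u-\y\|_{\ell_2}\le(R^m+\frac32\sqrt m)\eta\le2R^m\eta$.

For the last statement, let $j\le r$ and $\w=\A_\calS^T\D\c_j\in\ZZ^s$. Then $\|\w\|_{\ell_\infty}\le mMR\le H$, and
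\[
|\inp{\w}{\x_\calS}|=|\inp{\c_j}{\y}|\le\eta\big(|\inp{\c_j}{\z}|+\tfrac32\|\c_j\|_{\ell_1}\big)\le3mR\eta\le H\eta.
\]
By \eqref{eq:dioph}, $\w=\bm0$. Thus $\c_j\perp\calU$ for all $j\le r$, and $\calU\subseteq\calV$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:p1}
Apply Lemma~\ref{lem:reg} with $k=\min\{n,(J+2)s\}$. Since $\eps$ and $J$ are constants, $\A$ is $((J+2)s,\eps)$-regular with probability at least $1-e^{-cm}$. We fix such a matrix. In Steps 1--5 the constants $C$ do not depend on $\theta$, and $\theta$ is taken small enough for the finitely many inequalities that require it.

\medskip\noindent\textit{Step 1: Uniqueness and the scale of $\v$.}
If $\g,\h\ne\bm0$ and $\tau$ is small, \eqref{R3} gives $\Phi(\g,\h)\ge\kappa-\eps>0$. Taking $\g=\h$ shows that any $s$ columns of $\A$ are independent. Taking $\g,\h=\v\pm\hat\v$ shows that an $s$-sparse rational $\hat\v$ with $|\A\hat\v|=|\A\v|$ equals $\pm\v$. Hence any output of Algorithm~\ref{alg:adic} is correct, and it remains to show that there is an output when $\v\ne\bm0$.

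By Cramer's rule, each nonzero $v_j$ is a ratio of integers of absolute value at most $Z$. So $1/Z\le|v_j|_*\le Z$, and some $\mu$ tried by the algorithm satisfies $\mu/2\le\|\v\|_*\le\mu$. We follow the algorithm for this $\mu$.

\medskip\noindent\textit{Step 2: Estimating the entries up to their signs.}
In line~\ref{l:first} the level is $\tau=\mu/\theta^2$, so $\beta(\v)\le\theta^2$. By \eqref{eq:upper}, $F_\tau(\bm0)\le\theta^2+\eps\le F_0$. We check the hypothesis of Lemma~\ref{lem:descent}.

Let $\w$ be $(J+1)s$-sparse with $F_\tau(\w)\le F_0$. Define its target by letting $v_j'\in\{\pm v_j\}$ be $2$-adically closest to $w_j$. The vector $\v'$ explains every row in which $\v$ has at most one hit. So \eqref{R1} gives $F_\tau(\v')\le\theta^4+\eps=2\eps$.

Since $(F_0+\eps)/\kappa\le1/64$, \eqref{R3} shows that one of $\beta(\v\pm\w)$ is at most $1/8$. These two numbers differ by at most $\beta(2\v)\le1/8$, so both are at most $1/4$. Now \eqref{R4} with $\g,\h=\v\pm\w$ is the second inequality in \eqref{eq:target}.

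By Lemma~\ref{lem:descent}, after line~\ref{l:first} there is $\sig^\circ\in\{\pm1\}^n$ with
\begin{equation}\label{eq:moduli}
\|\v-\sig^\circ\odot\w\|_*\le17\theta^2\mu/\kappa.
\end{equation}

\medskip\noindent\textit{Step 3: Synchronizing the signs.}
In line~\ref{l:sync} the level is $\tau=\mu/\theta$. By \eqref{eq:moduli} and \eqref{eq:upper}, we have $\beta(\w)\le2\theta$ and $F_\tau(\sig^\circ\odot\w)\le C\theta^3$. By \eqref{R1}, $|\mathcal I|\le5\theta^2m$, and $\w$ has three or more hits in at most $9\theta^3m$ rows.

The signs $\sig^\circ$ violate at most $C\theta^3m$ constraints. Hence the terms $t_i=(1-\chi_i\inp{\bm\zeta_j}{\bm\zeta_{j'}})/2$ of the computed solution sum to at most $C\theta^3m$. A random hyperplane violates constraint $i$ with probability $\frac2\pi\arcsin\sqrt{t_i}\le\sqrt{t_i}$. By the Cauchy--Schwarz inequality, the expected number of violations is at most
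\[
\Big(|\mathcal I|\sum_{i\in\mathcal I}t_i\Big)^{1/2}\le C\theta^{5/2}m.
\]
By Markov's inequality, with probability at least $1-2^{-m}$ the best of the $m$ trials has at most twice this many violations. Rows outside $\mathcal I$ with at most two hits have the same status under $\sig$ and $\sig^\circ$. Therefore $F_\tau(\sig\odot\w)\le C\theta^{5/2}$.

By \eqref{eq:FPhi}, the larger of $\beta(\v\pm\sig\odot\w)$ is at least $\theta/8$. By \eqref{R3}, the smaller is then at most $C\theta^{3/2}$. Multiplying by $\tau$ and using \eqref{eq:trunc}, we find that after line~\ref{l:sync}
\begin{equation}\label{eq:init}
\dist_*(\v,\w)\le C\theta^{1/2}\mu\le F_0\mu/16.
\end{equation}

\medskip\noindent\textit{Step 4: Convergence of the lifting.}
We claim that $\dist_*(\v,\w)\le F_0\tau/2$ whenever the condition in line~\ref{l:lift} is tested. For $\tau=\mu/8$ this is \eqref{eq:init}.

Suppose that it holds at a level $\tau\le\mu/8$. Then $F_\tau(\w)\le F_0$ by \eqref{eq:upper}. Let $\w'$ be any $(J+1)s$-sparse vector with $F_\tau(\w')\le F_0$. By \eqref{eq:FPhi}, the larger of $\beta(\v\pm\w')$ is at least $1$. Since $F_0+\eps<\kappa$, \eqref{R3} shows that the smaller is at most $(F_\tau(\w')+\eps)/\kappa$. So one of $\pm\v$, which have zero loss, is a target of $\w'$. By Lemma~\ref{lem:descent} and \eqref{eq:trunc}, the next iterate satisfies
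\[
\dist_*(\v,\w)\le34\eps\tau/\kappa\le F_0\tau/4.
\]
This is the claim at level $\tau/2$.

\medskip\noindent\textit{Step 5: Exact recovery and running time.}
When the loop ends we may assume, after replacing $\v$ with $-\v$ if necessary, that $\|\v-\w\|_*<\tau_{\min}$. Nonzero entries of $\v$ have $|v_j|_*\ge1/Z$, so $\supp(\v)\subseteq\supp(\w)$. If $u_i\ne0$, then $|\inp{\a_i}{\v-\w}|_*<|2u_i|_*$, and \eqref{eq:ultra} gives $|\inp{\a_i}{\v+\w}|_*=|2u_i|_*$. Hence $\u'=\A\v$, and the algorithm outputs $\v$.

The numbers $\log Z$ and $\log(1/\tau_{\min})$ are polynomial in the input length, and so is the total number of descent steps. By \eqref{eq:centers}, one step multiplies the common denominator of $\w$ by at most $M_1$, and $1+\|\w\|_{\ell_\infty}$ by at most $(n+1)M_1$. All numbers therefore have polynomial bit length. The semidefinite program is solved to the required additive error in polynomial time \cite{GW}. This proves (a).

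\medskip\noindent\textit{Step 6: Real signals.}
By Lemma~\ref{lem:rat}, the output $\u$ of Algorithm~\ref{alg:rat} is a rational vector in $\calU$. So $\u=\D\A\v$ for a rational $\v$ supported in $\calS$. By Step 1 and \eqref{eq:pinv},
\[
\|\v-\x\|_{\ell_2}\le(sM)^s\|\u-\y\|_{\ell_2}\le R^{m+1}\eta\le(mM)^{Cm^2}\eta.
\]
Part (a) holds for all $s$-sparse rational vectors at once, so it applies although $\v$ depends on $\A$. Algorithm~\ref{alg:adic} outputs $\pm\v$, which proves (b).\qed

\subsection{Proof of Theorem~\ref{thm:generic}}\label{sec:p2}
Put $k=m-s$. We use an observation of Odlyzko \cite{Odl}, valid over any field. A vector with independent coordinates, each with atoms of mass at most $\rho$, lies in a fixed affine subspace of codimension $l$ with probability at most $\rho^l$. Indeed, on that subspace some $l$ coordinates are determined by the others.

\medskip\noindent\textit{Step 1: Recovering the subspace.}
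Exposing one column at a time shows that the first $s+\lfloor k/2\rfloor$ rows of $\A_\calS$ have rank $s$, except with probability $s\rho^{k/2}$. Assume this. By Lemma~\ref{lem:rat}, $\calV=\calU$ and $r=k$.

\medskip\noindent\textit{Step 2: Recovering the support.}
Let $\Lambda=\{\c\in\ZZ^m:\A_\calS^T\c=\bm0\}$. The vectors $\c_1,\ldots,\c_k$ are part of a basis of $\ZZ^m$. So they form a basis of the lattice $\calU^\perp\cap\ZZ^m=\D\Lambda$, and they are independent modulo $2$. Since $\D$ is the identity modulo $2$, the row space of $\C$ modulo $2$ is $\Lambda$ modulo $2$. This $k$-dimensional space depends only on $\A_\calS$.

Columns $j$ and $j'$ of $\C\B$ agree modulo $2$ exactly when the difference of columns $j$ and $j'$ of $\B$ is orthogonal to $\Lambda$ modulo $2$. For $j,j'\in\calS$ this holds, because the difference lies in the range of $\A_\calS$. For $j\notin\calS$ and $j'\ne j$, it has probability at most $\rho^k$, conditionally on the columns other than $j$. Hence $\hat\calS=\calS$ except with probability $n^2\rho^k$.

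\medskip\noindent\textit{Step 3: Recovering the signs.}
Choose $s$ independent rows $i_1,\ldots,i_s$ among the rows used in Step 1. Let $\lambda_1,\ldots,\lambda_s$ be the coordinate functionals on $\RR^\calS$ for this basis. Join $l$ and $l'$ by an edge if $\lambda_l\lambda_{l'}$ is nonzero at some row of $\A_\calS$. We show that this graph is connected with high probability.

Suppose that the quadratic form $\lambda_l\lambda_{l'}$ contains a mixed monomial $t_jt_{j'}$. Take one of the remaining $\lceil k/2\rceil$ rows and resample its coordinates $j$ and $j'$ independently. The alternating sum of the four resulting values of the form is a nonzero multiple of $(t_j-t_j')(t_{j'}-t_{j'}')$. It is nonzero with probability at least $(1-\rho)^2$. The four values have the same distribution, so each remaining row creates the edge with probability at least $(1-\rho)^2/4$.

If there is no mixed monomial, the form is diagonal of rank two. Then $\lambda_l=\alpha_1t_j+\alpha_2t_{j'}$ with $\alpha_1\alpha_2\ne0$, and $\lambda_{l'}$ is proportional to $\alpha_1t_j-\alpha_2t_{j'}$. So these exceptional pairs form a matching, and the complement of a matching on $s\ge3$ vertices is connected. The graph is therefore connected except with probability $s^2(1-(1-\rho)^2/4)^{k/2}$.

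The matrix $\E=\D$ satisfies the equation in Algorithm~\ref{alg:par}. For any solution $\E$, the sign matrix $\E'=\E\D$ preserves the range of $\A_\calS$, so $\E'\A_\calS=\A_\calS\bm Q$ for some $\bm Q$. Expanding row $i$ in the chosen basis shows that $E'_{ii}=E'_{i_li_l}$ whenever $\lambda_l$ is nonzero at row $i$. By connectivity, $E'_{ii}$ is the same for all nonzero rows. Thus $\E\y=\pm\A_\calS\x_\calS$, and \eqref{eq:pinv} gives
\[
\dist(\x,\hat\x)\le(sM)^s\sqrt m\,\eta\le H\eta.
\]
The three exceptional events depend only on $\A$ and $\calS$. Their probabilities sum to at most $\delta$ when $k\ge C_\rho\log(n/\delta)$.\qed

\section{Conclusion}
For a Gaussian matrix stored in floating point, at any precision, noiseless real sparse phase retrieval can be solved in polynomial time at the compressed sensing rate, uniformly over all signals. For sign and fixed-point matrices, $s+O(\log n)$ measurements suffice for almost every signal. These results are theoretical: our constants are very large, and we report no experiments. It remains open whether a subquadratic number of measurements suffices for an unrounded Gaussian matrix, and whether Theorem~\ref{thm:main} extends to complex signals.

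\begin{thebibliography}{99}\small
\bibitem{AHSS} A. Andoni, D. Hsu, K. Shi, and X. Sun. Correspondence retrieval. In \emph{COLT}, 2017.
\bibitem{AV} G. Arpino and R. Venkataramanan. Statistical-computational tradeoffs in mixed sparse linear regression. In \emph{COLT}, 2023. arXiv:2303.02118.
\bibitem{BR} S. Bahmani and J. Romberg. Efficient compressive phase retrieval with constrained sensing vectors. In \emph{NIPS}, 2015.
\bibitem{BI} R. Berinde and P. Indyk. Sequential sparse matching pursuit. In \emph{Allerton Conference}, 2009.
\bibitem{BB} M. Brennan and G. Bresler. Reducibility and statistical-computational gaps from secret leakage. In \emph{COLT}, 2020.
\bibitem{HTP} J.-F. Cai, J. Li, X. Lu, and J. You. Sparse signal recovery from phaseless measurements via hard thresholding pursuit. \emph{Appl. Comput. Harmon. Anal.}, 56, 2022.
\bibitem{CLY} J.-F. Cai, J. Li, and J. You. Provable sample-efficient sparse phase retrieval initialized by truncated power method. \emph{Inverse Problems}, 39, 2023. arXiv:2210.14628.
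\bibitem{CLM} T. T. Cai, X. Li, and Z. Ma. Optimal rates of convergence for noisy sparse phase retrieval via thresholded Wirtinger flow. \emph{Ann. Statist.}, 44, 2016.
\bibitem{Dix} J. D. Dixon. Exact solution of linear equations using $p$-adic expansions. \emph{Numer. Math.}, 40, 1982.
\bibitem{GKZ} D. Gamarnik, E. C. Kizildag, and I. Zadik. Inference in high-dimensional linear regression via lattice basis reduction and integer relation detection. \emph{IEEE Trans. Inform. Theory}, 67, 2021.
\bibitem{GW} M. X. Goemans and D. P. Williamson. Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming. \emph{J. ACM}, 42, 1995.
\bibitem{IVW} M. Iwen, A. Viswanathan, and Y. Wang. Robust sparse phase retrieval made easy. \emph{Appl. Comput. Harmon. Anal.}, 42, 2017.
\bibitem{JH} G. Jagatap and C. Hegde. Sample-efficient algorithms for recovering structured signals from magnitude-only measurements. \emph{IEEE Trans. Inform. Theory}, 65, 2019.
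\bibitem{LLL} A. K. Lenstra, H. W. Lenstra, Jr., and L. Lov\'asz. Factoring polynomials with rational coefficients. \emph{Math. Ann.}, 261, 1982.
\bibitem{LV} X. Li and V. Voroninski. Sparse signal recovery from quadratic measurements via convex programming. \emph{SIAM J. Math. Anal.}, 45, 2013.
\bibitem{LBP} M. Lou, G. Bresler, and A. Pananjady. Efficient reductions from a Gaussian source with applications to statistical-computational tradeoffs. arXiv:2510.07250, 2025.
\bibitem{MK} J. J. Metzner and E. J. Kapturowski. A general decoding technique applicable to replicated file disagreement location and concatenated code decoding. \emph{IEEE Trans. Inform. Theory}, 36, 1990.
\bibitem{NS} P. Nguyen and J. Stern. The hardness of the hidden subset sum problem and its cryptographic implications. In \emph{CRYPTO}, 1999.
\bibitem{NW} L. Notarnicola and G. Wiese. The hidden lattice problem. Cryptology ePrint Archive, 2021/1491.
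\bibitem{Odl} A. M. Odlyzko. On subspaces spanned by random selections of $\pm1$ vectors. \emph{J. Combin. Theory Ser. A}, 47, 1988.
\bibitem{PYLR} R. Pedarsani, D. Yin, K. Lee, and K. Ramchandran. PhaseCode: Fast and efficient compressive phase retrieval based on sparse-graph codes. \emph{IEEE Trans. Inform. Theory}, 63, 2017.
\bibitem{SS} M. Sipser and D. A. Spielman. Expander codes. \emph{IEEE Trans. Inform. Theory}, 42, 1996.
\bibitem{Sol} M. Soltanolkotabi. Structured signal recovery from quadratic measurements: Breaking sample complexity barriers via nonconvex optimization. \emph{IEEE Trans. Inform. Theory}, 65, 2019.
\bibitem{SZB} M. J. Song, I. Zadik, and J. Bruna. On the cryptographic hardness of learning single periodic neurons. In \emph{NeurIPS}, 2021.
\bibitem{WX} Y. Wang and Z. Xu. Phase retrieval for sparse signals. \emph{Appl. Comput. Harmon. Anal.}, 37, 2014.
\bibitem{WR} F. Wu and P. Rebeschini. Hadamard Wirtinger flow for sparse phase retrieval. In \emph{AISTATS}, 2021.
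\bibitem{XZW} M. Xu, Y. Zhang, and J. Wang. Achieving optimal sample complexity for a broader class of signals in sparse phase retrieval. arXiv:2503.01335, 2025.
\end{thebibliography}
\end{document}
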